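# The giant component of a percolated random graph with an arbitrary dense degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a uniformly random simple graph with a given degree sequence, with $n$ vertices and average degree $D$. We determine the order of the largest component of the percolated graph $G_p$, simultaneously for all $p$, up to an error $O(nD^{-1/34})$. Nothing is assumed about the degrees. This gives a law of large numbers, and uniqueness of the giant component, for every degree sequence with $D\to\infty$. It replaces the threshold bounds of Lichev, Mitsche and Perarnau by an asymptotic formula. We also obtain exact asymptotics at sublinear scales, and we prove a conjecture of Mehrdad on the number of graphs with given degrees.

## 1. Introduction

Let $\mathbf d=(d_1,\dots,d_n)$ be the degree sequence of a simple graph, with all $d_i\ge1$. Put
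$$m=\sum_i d_i,\qquad D=m/n,\qquad \Delta=\max_i d_i .$$
Let $G$ be uniform among the simple graphs on $[n]$ with these degrees. Give its edges independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. Write $L_1$ and $L_2$ for the orders of the two largest components, with $L_2=0$ for a connected graph. Throughout,
$$t=t(p)=-\log(1-p).$$
The constants $C$, and those implied by $O(\cdot)$, are absolute.

### 1.1 Previous results

Lichev, Mitsche and Perarnau [18] studied the *dense* case $D\to\infty$. Their main result [18, Theorem 1.1] assumes that $\delta n+o(n)$ vertices have degree at least $d$, and states that asymptotically almost surely (a.a.s.)
$$L_1(G_p)\le\delta n+o(n)\ \text{ if }pd\to0,\qquad L_1(G_p)\ge\delta n-o(n)\ \text{ if }pd\to\infty .$$
This locates thresholds only up to their order of magnitude. It does not determine $L_1$ when linearly many vertices have degree of order $1/p$. The authors describe themselves as far from being able to classify all degree sequences.

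The more precise results that I know of restrict the degree sequence or the value of $p$.

* Bounded average degree is treated by Fountoulakis [11], Janson [15], Bollobás and Riordan [6], and Fountoulakis, Joos and Perarnau [12].
* For $p=1$, Joos, Perarnau, Rautenbach and Reed [17] characterise the existence of a giant component. They raise the problem of percolation for arbitrary degree sequences.
* For growing degrees, the sharp threshold is known for regular sequences (Joos and Perarnau [16]) and for a range of near-regular ones (Gao, Isaev and McKay [13]).
* Bollobás, Borgs, Chayes and Riordan [4], and Bollobás, Janson and Riordan [5], determine $L_1$ when the rescaled host graphs converge in the cut metric to an irreducible kernel. For $G$, such convergence is known for suitably non-degenerate sequences with $D$ of order $n$ (Chatterjee, Diaconis and Sly [8]). It is also known when $1\ll D\ll n$ and the profile $(d_i/D)$ converges in $L^1$ (Mehrdad [19]). It is impossible if $o(n)$ vertices carry a positive fraction of the degree sum.

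For an arbitrary graph with spectral radius $\lambda$, Christoph, Morawski and Wigderson [9] find a component of order $\Omega(\lambda)$ above $p=1/\lambda$. Their result does not determine $L_1$, or when it is linear in $n$.

### 1.2 New results

Let $\mathcal P$ be the polytope of symmetric $n\times n$ matrices with entries in $[0,1]$, zero diagonal and row sums $d_1,\dots,d_n$. The *maximum-entropy matrix* $Q=(q_{ij})$ of [3, 8] is the unique maximiser on $\mathcal P$ of the strictly concave function
$$H\big((x_{ij})\big)=-\sum_{i<j}\big(x_{ij}\log x_{ij}+(1-x_{ij})\log(1-x_{ij})\big).$$
For $p<1$, let $\rho\in[0,1]^n$ be the largest solution of
$$\rho_i=1-(1-p)^{\sum_j q_{ij}\rho_j}\qquad(i\in[n]),$$
and put $\zeta(p)=\frac1n\sum_i\rho_i$. Set $\zeta(1)=1$.

**Theorem 1.** For every degree sequence,
$$\mathbb E\sup_{0\le p\le1}\Big(\big|L_1(G_p)-n\zeta(p)\big|+L_2(G_p)\Big)\le C\,nD^{-1/34}.$$
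Moreover, for $0<p\le p'<1$,
$$0\le\zeta(p')-\zeta(p)\le2\log\frac{t(p')}{t(p)}. \tag{1}$$

Above the window $p\asymp1/D$ the formula simplifies. The next theorem also applies when $L_1=o(n)$.

**Theorem 2.** Let $0<p\le1$ and $\nu=\sum_i\big(1-(1-p)^{d_i}\big)$. Let $X$ be the number of non-isolated vertices of $G_p$ outside a largest component. For every degree sequence,
$$\mathbb EX\le C\Big(\frac{\nu^2}{pm}+1\Big),\qquad \mathbb E\big(|L_1(G_p)-\nu|+L_2(G_p)\big)\le C\Big(\frac{\nu^2}{pm}+\sqrt\nu+1\Big).$$
In particular, $L_1(G_p)/\nu\to1$ in probability whenever $\nu=o(pm)$.

To let $D$ grow arbitrarily slowly we need a counting theorem. Let $N$ be the number of simple graphs with degree sequence $\mathbf d$. Let $\vec N$ be the number of digraphs, without loops or repeated arcs, in which vertex $i$ has in-degree and out-degree $d_i$.

**Theorem 3.** For every degree sequence,
$$N^2\ge(2eD^2)^{-n}\,\vec N\qquad\text{and}\qquad N\ge(14D^2)^{-n}e^{H(Q)}.$$

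This proves the main conjecture of Mehrdad [20, Conjecture 1.1], that $N\ge\vec N^{1/2}\exp(-Cn\log(2+D/2))$. For general sequences, [20] proves this with an extra factor $\log n$ in the exponent.

Theorem 1 also decides when a giant component exists. For $0<\varepsilon\le1$, let $\lambda_\varepsilon$ be the largest $\lambda$ such that $Qx\ge\lambda x$ coordinatewise for some $x\in[0,1]^n$ with $\sum_i x_i\ge\varepsilon n$.

**Corollary 4.** Suppose $D\to\infty$, and let $p=p(n)\in(0,1)$.

(a) There is $c>0$ with $L_1(G_p)\ge cn$ a.a.s. if and only if there is $\varepsilon>0$ with $t\lambda_\varepsilon\ge1+\varepsilon$ for all large $n$.

(b) If $\Delta/D$ is bounded, then $1/\lambda(Q)$ is a sharp threshold for a component of linear order, where $\lambda(Q)$ is the largest eigenvalue of $Q$.

(c) If $\Delta^2=o(m)$ and $pD$ is bounded, then $L_1(G_p)=\sum_i(1-e^{-td_i\xi})+o(n)$ a.a.s., where $\xi$ is the largest root of $\xi=\sum_i\frac{d_i}m(1-e^{-td_i\xi})$.

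### 1.3 Comparison and limitations

The upper bound in [18, Theorem 1.1] comes from counting non-isolated vertices. In the setting of its lower bound, with $\delta>0$, we have $pm\gg n$. Theorem 2 then gives the exact value $\nu+o(n)$, and $\nu\ge\delta n-o(n)$. Theorem 1 covers all remaining $p$.

The hypotheses of [18, Theorem 1.9(b)] imply $\nu=o(pm)$. That theorem finds a component with almost all the edges but leaves its order undetermined. Theorem 2 gives $L_1\sim\nu$ under the same hypotheses.

No deterministic formula for $L_1/n$ can cover all sequences with bounded $D$. For $(n/2,n/2,1,\dots,1)$ the graph is a double star, and $L_1/n$ is close to $p$ or to $p/2$ according to whether the central edge survives.

The exponent $1/34$ is not optimised. The complete graph at $p=1/n$ shows that it cannot exceed $1/3$. The constant $2$ in (1) is optimal, since for regular sequences $\zeta$ is the largest root of $\zeta=1-e^{-tD\zeta}$.

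### 1.4 Sources of the methods

Section 3 follows Mehrdad's scheme [20] of comparing digraphs with pairs of graphs, including his switch for odd components. It also uses Gurvits's capacity method [14]. Two changes remove the factor $\log n$: a splitting induction in the spirit of Schrijver [21] (Lemma 7), and a cheaper encoding of the switches.

Section 4 extends a switching count of [17] by a recolouring move, which handles switchings blocked by deleted edges. Section 5 makes the cut-norm continuity of [5] quantitative and uniform, using a ghost field [1] and a symmetrisation in the style of Brezis and Oswald [7]. Section 6 uses sprinkling as in [2].

## 2. The maximum-entropy matrix

Let $\Gamma$ be the random graph in which each pair $ij$ is present independently with probability $q_{ij}$. Write $A_F$ for the adjacency matrix of a graph $F$. Part (a) of the next lemma is known [3, 20].

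**Lemma 5.**

(a) $\mathbb P(\Gamma=F)=e^{-H(Q)}$ for every graph $F$ with degree sequence $\mathbf d$.

(b) For distinct $a,b,u,v$,
$$q_{ab}q_{uv}\le q_{au}q_{bv}+q_{ab}q_{uv}(q_{au}+q_{bv}). \tag{2}$$

(c) If $d_i\ge d_j$, then $q_{vi}\ge q_{vj}$ for every $v\ne i$.

*Proof.* If $q_{ij}\in\{0,1\}$, then every $(x_{ij})\in\mathcal P$ has $x_{ij}=q_{ij}$. Otherwise the derivative of $H$ from $Q$ towards that point would be $+\infty$. Hence the segment from any point of $\mathcal P$ to $Q$ extends slightly beyond $Q$ within $\mathcal P$. The derivative along it therefore vanishes at $Q$:
$$\sum_{i<j:\ 0<q_{ij}<1}(x_{ij}-q_{ij})\log\frac{q_{ij}}{1-q_{ij}}=0. \tag{3}$$
For $(x_{ij})=A_F$, the left side equals $\log\mathbb P(\Gamma=F)+H(Q)$. This proves (a).

Next, for distinct $a,b,u,v$,
$$q_{ab}q_{uv}(1-q_{au})(1-q_{bv})=q_{au}q_{bv}(1-q_{ab})(1-q_{uv}). \tag{4}$$
Indeed, suppose the left side is positive. We may decrease $q_{ab},q_{uv}$ and increase $q_{au},q_{bv}$ by the same small amount and stay in $\mathcal P$. So all four entries lie in $(0,1)$, and (3) gives (4). The case where the right side is positive is symmetric. Inequality (2) follows from (4).

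Part (c) is trivial if $i=j$ or $v=j$. Otherwise, suppose $q_{vi}<q_{vj}$. Since $d_i\ge d_j$, some $w\notin\{i,j,v\}$ has $q_{wi}>q_{wj}$. Then
$$q_{iw}q_{vj}(1-q_{iv})(1-q_{wj})>q_{wj}q_{iv}(1-q_{vj})(1-q_{iw}),$$
which contradicts (4). ∎

## 3. Counting graphs with given degrees

The first lemma is a weak form of known bounds [14, 20]. We include the short proof.

**Lemma 6.** $\vec N\ge(6D)^{-2n}e^{2H(Q)}$.

*Proof.* Let $f\not\equiv0$ be a real-rooted polynomial with nonnegative coefficients and degree at most $k$. Let $0\le a\le k$ be an integer. We claim that
$$[z^a]f\ \ge\ \frac1{4\min(a,k-a)+2}\ \inf_{z>0}\frac{f(z)}{z^a}. \tag{5}$$
If $a$ is not strictly between the least and greatest exponents of $f$, the infimum equals $[z^a]f$. Otherwise it is attained at some $z_0>0$. Then $f(z_0z)/f(z_0)$ is the generating function of a sum $S$ of independent Bernoulli variables with mean $a$, and $\mathbb P(S=a)$ is the ratio of $[z^a]f$ to the infimum.

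By Darroch's theorem [10], an integer mean of such a sum is a mode. Markov's inequality, applied to $S$ or to $k-S$, puts at least half the mass on $2\min(a,k-a)+1$ values. This proves (5).

A real polynomial is *stable* if it does not vanish when all variables have positive imaginary part. Differentiating a stable polynomial, or giving a variable a real value, yields a stable polynomial or zero [22]. A stable polynomial in one variable is real-rooted.

The polynomial $P=\prod_{i\ne j}(x_i+y_j)$ is stable and has degree $n-1$ in each variable. Its coefficient of $\prod_i x_i^{d_i}y_i^{n-1-d_i}$ is $\vec N$. The weighted AM–GM inequality $x+y\ge(x/q)^q(y/(1-q))^{1-q}$, used with $q=q_{ij}$ in each factor, gives
$$P\ge e^{2H(Q)}\prod_i x_i^{d_i}y_i^{n-1-d_i}\qquad\text{for all positive }x,y.$$
Extract the coefficient one variable at a time, applying (5) with the remaining variables fixed and positive. Each extraction preserves stability. The variables $x_i$ and $y_i$ each cost a factor of at most $4d_i+2\le6d_i$. Finally, $\prod_i d_i\le D^n$. ∎

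Call a red/blue edge colouring *balanced* if each vertex has equal red and blue degrees. Let $b(F)$ be the number of balanced colourings of $F$.

**Lemma 7.** Suppose that all degrees of $F$ are even and that every component has an even number of edges. Then
$$b(F)\ge 2^{e(F)}\Big/\prod_{v:\ \deg v>0}\deg v .$$

*Proof.* Both sides are multiplicative over components, so assume that $F$ is connected and has an edge. We induct on $e(F)-|V(F)|$. If this is zero, then $F$ is an even cycle and the claim reads $2\ge1$.

Otherwise choose a vertex $v$ of degree $2r\ge4$ and an edge $f_0$ at $v$. For each other edge $f$ at $v$, form $F_f$ by detaching $f_0$ and $f$ from $v$ and attaching both to a new vertex $v'$. The balanced colourings of $F_f$ are exactly those of $F$ in which $f_0$ and $f$ have different colours. Hence
$$\sum_f b(F_f)=r\,b(F).$$

Let $K$ be the component of $F-v$ that contains the other end of $f_0$. Since all degrees are even, $K$ sends an even number of edges to $v$. In particular it sends an edge $f_1\ne f_0$. If $f\ne f_1$, then $v'$ is joined to $v$ through $f_0$, $K$ and $f_1$, so $F_f$ is connected.

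Thus the induction hypothesis applies to at least $2r-2$ of the graphs $F_f$. The product of the degrees of $F_f$ is $(2r-2)/r$ times that of $F$. Therefore
$$b(F)\ge\frac{2r-2}{r}\cdot\frac r{2r-2}\cdot\frac{2^{e(F)}}{\prod_w\deg_F w}.\qquad∎$$

**Proof of Theorem 3.** Let $\mathcal U$ be the set of functions $U:\binom{[n]}2\to\{0,1,2\}$ with $\sum_{j\ne i}U(ij)=2d_i$ for all $i$. Let $F_U$ be the graph of pairs with value $1$. All its degrees are even. The values of $U$ sum to the even number $m$, so $e(F_U)$ is even and at most $m$.

Call a component of $F_U$ *odd* if it has an odd number of edges. Call $U$ *good* if $F_U$ has no odd component.

A digraph counted by $\vec N$ gives an element $U\in\mathcal U$ by counting the arcs on each pair. The digraph is determined by $U$ and an orientation of $F_U$. Hence
$$\vec N\le\sum_{U\in\mathcal U}2^{e(F_U)}. \tag{6}$$

Ordered pairs of graphs with degree sequence $\mathbf d$ whose adjacency matrices sum to $U$ correspond bijectively to balanced colourings of $F_U$. By Lemma 7 and $\prod_i2d_i\le(2D)^n$,
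$$N^2=\sum_{U\in\mathcal U}b(F_U)\ge(2D)^{-n}\sum_{U\text{ good}}2^{e(F_U)}. \tag{7}$$

We now map each $U$ to a good $U'$. The number of odd components is even, so we can pair them up. Let $K,K'$ be one of the pairs.

Both components have Euler tours of odd length. Walk along the two tours simultaneously for $e(K)e(K')$ steps, which returns us to the starting pair of vertices. At each time, the value of $U$ on the current pair is $0$ or $2$. The number of steps is odd, so these values cannot alternate. Hence there are edges $ab$ of $K$ and $uv$ of $K'$ with
$$U(au)=U(bv)=c\in\{0,2\}.$$
Set $U'(ab)=U'(uv)=c$ and $U'(au)=U'(bv)=1$. Do this once for each pair of odd components, and leave all other values unchanged. Different pairs use disjoint vertex sets.

Then $U'\in\mathcal U$ and $e(F_{U'})=e(F_U)$. A graph with even degrees has no bridge, so $K-ab$ and $K'-uv$ are connected. Each pair therefore merges into one component with an even number of edges. So $U'$ is good.

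Let $J=E(F_{U'})\setminus E(F_U)$. We claim that $U'$ and the *unordered* set $J$ determine $U$. Each component of $F_{U'}$ contains either no edge of $J$ or exactly two. In the second case, deleting those two edges leaves two connected pieces. These identify the pairs $ab$ and $uv$, and $c=U'(ab)$, so the change can be undone.

Since $|J|\le n$, each $U'$ has at most $\sum_{j\le n}\binom mj\le(eD)^n$ preimages. With (6) and (7), this gives $\vec N\le(2eD^2)^nN^2$. The second inequality of the theorem follows from Lemma 6, because $72e<14^2$. ∎

For a real $n\times n$ matrix $B$, define the cut norm
$$\|B\|_\square=\max_{S,T\subseteq[n]}\Big|\sum_{i\in S,\,j\in T}B_{ij}\Big|=\max_{x,y\in[0,1]^n}|x^{\mathsf T}By|.$$
The transfer argument of [8, 19] now applies at every diverging average degree.

**Lemma 8.** If $D$ exceeds an absolute constant, then $\mathbb P\big(\|A_G-Q\|_\square>mD^{-1/3}\big)\le e^{-n}$.

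*Proof.* Fix $S$ and $T$. The sum of $A_\Gamma-Q$ over $S\times T$ is a sum of independent centred variables, each bounded by $2$, with total variance at most $2m$. By Bernstein's inequality, its absolute value exceeds $mD^{-1/3}$ with probability at most $2\exp(-nD^{1/3}/6)$.

By Lemma 5(a) and Theorem 3, $G$ is distributed as $\Gamma$ conditioned on an event of probability at least $(14D^2)^{-n}$. So the probability in the lemma is at most
$$(14D^2)^n\cdot4^n\cdot2\exp(-nD^{1/3}/6)\le e^{-n}.\qquad∎$$

## 4. Proof of Theorem 2

Colour the edges of $G_p$ blue and the other edges of $G$ red. Let $M$ be the number of blue edges and $Y$ the number of vertices they cover. Given $(M,Y)$, the coloured graph is uniform among all coloured graphs with degree sequence $\mathbf d$ and these values of $M$ and $Y$. Call such coloured graphs *states*.

**Lemma 9.** Let $R$ be the number of ordered pairs of blue edges in different blue components. Then $\mathbb E[R\mid M,Y]\le10Y^2$.

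*Proof.* Fix $M$ and $Y$. Call $(a,b,u,v)$ a *split quadruple* of a state if $ab$ and $uv$ are blue edges in different blue components and $uv$ is not a bridge of the blue graph. Then neither $au$ nor $bv$ is blue. We count three types, which together cover all cases.

*Type 1: $au$ is red.* Exchange the colours of $au$ and $uv$. As $uv$ was not a bridge, $u$ and $v$ remain connected in blue. So $M$ and $Y$ are unchanged, and we obtain a state.

In the new blue graph, $au$ is a bridge separating $\{a,b\}$ from $\{u,v\}$, and $ab$ is an edge. Therefore every shortest blue path from $b$ to $v$ begins with $b,a,u$. The new state and the pair $(b,v)$ thus determine the quadruple and the old state. So the average number of quadruples of this type per state is at most $Y^2$.

*Type 2: $bv$ is red.* By symmetry, the average number is at most $Y^2$.

*Type 3: neither $au$ nor $bv$ is an edge.* Replace $ab$ and $uv$ by blue edges $au$ and $bv$. This preserves all degrees and all blue degrees, so it gives a state. The new state and the quadruple determine the old state. In the new blue graph, $\{au,bv\}$ is an edge cut.

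At most $2Y$ blue edges lie in cuts of size two. To see this, take a spanning forest of the blue graph, and then a spanning forest of the remaining blue edges. The ends of any other blue edge are joined by three edge-disjoint blue paths. Hence the average number of quadruples of this type is at most $(4Y)^2$.

So a state has on average at most $18Y^2$ split quadruples. Each pair counted by $R$ whose second edge is not a bridge gives four of them. The same bound holds for pairs whose first edge is not a bridge. At most $Y^2$ pairs consist of two bridges. The total is at most $2\cdot\frac{18}4Y^2+Y^2=10Y^2$. ∎

We have $\mathbb E[Y\mid G]=\nu$. Given $G$, the indicators that distinct vertices $i$ and $j$ are isolated are independent unless $ij$ is an edge. In that case their covariance is $p(1-p)^{d_i+d_j-1}$. Summed over the neighbours $j$ of $i$, this is at most $d_ip(1-p)^{d_i-1}\le1-(1-p)^{d_i}$. Hence
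$$\operatorname{Var}Y\le2\nu. \tag{8}$$

Let $M_1$ be the largest number of edges in a blue component. Then $R\ge M(M-M_1)$ and $X\le2(M-M_1)$. For $M\ge1$, Lemma 9 therefore gives $\mathbb E[X\mid M,Y]\le20Y^2/M$.

The variable $M$ is binomial with mean $\mu=pm/2$, and $\nu\le2\mu$. Using $X\le2M$, Chebyshev's inequality and (8),
$$\mathbb EX\le\frac{40\,\mathbb EY^2}\mu+\mu\,\mathbb P(M<\mu/2)\le\frac{40(\nu^2+2\nu)}\mu+4\le\frac{80\nu^2}{pm}+164 .$$
The second bound of the theorem follows from (8) and
$$Y-X\le L_1\le L_1+L_2\le Y+2.$$
Finally, $2M\le Y^2$ gives $pm\le\nu^2+2\nu$. So $\nu=o(pm)$ forces $\nu\to\infty$, and the last assertion follows. ∎

## 5. The survival function

Let $A$ be a symmetric nonnegative $n\times n$ matrix, and let $h\ge0$. The map
$$\Phi(x)_i=1-\exp\big(-h-(Ax)_i\big)$$
is monotone and continuous on $[0,1]^n$. Its iterates from the all-ones vector decrease to its largest fixed point $\rho(A,h)\in[0,1)^n$. This fixed point dominates every $x$ with $x\le\Phi(x)$.

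It follows that $\rho(A,h)$ is nondecreasing in $A$ and $h$, and that it decreases to $\rho(A):=\rho(A,0)$ as $h\downarrow0$. Its coordinates are positive if $h>0$. Let $\theta(A,h)$ and $\theta(A)$ be the means of the coordinates of $\rho(A,h)$ and $\rho(A)$. Thus $\zeta(p)=\theta(tQ)$.

**Lemma 10.** For symmetric nonnegative matrices $A,B$:

(a) $\theta(A,h)-\theta(A)\le\sqrt{2h}$;

(b) $|\theta(A)-\theta(B)|\le3\big(\|A-B\|_\square/n\big)^{1/3}$;

(c) $\theta(sA)-\theta(A)\le2\log s$ for $s\ge1$.

*Proof.* For positive vectors $x,y$, put
$$z_i=x_i-y_i,\qquad r_i=x_i/y_i,\qquad W_i=y_i(Ax)_i-x_i(Ay)_i.$$
For any nondecreasing function $\phi$, the symmetry of $A$ gives
$$\sum_i\phi(r_i)W_i=-\frac12\sum_{i,j}A_{ij}y_iy_j\big(\phi(r_i)-\phi(r_j)\big)(r_i-r_j)\le0. \tag{9}$$

Let $g(x)=-\log(1-x)/x=1+x/2+x^2/3+\cdots$. This function is convex and at least $1$. With $u=-\log(1-x)$,
$$g'(x)=\frac{e^u-1-u}{x^2}\ge\frac{g(x)^2}2\ge\frac12 .$$
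The vector $x=\rho(A,h)$ satisfies $(Ax)_i=x_ig(x_i)-h$. Below, a bar denotes the mean over $i$.

(a) Take $x=\rho(A,h)$ and $y=\rho(A,h')$ with $0<h'<h$. Then $z\ge0$ and
$$W_i=x_iy_i\big(g(x_i)-g(y_i)\big)-hy_i+h'x_i\ge y_i(z_i^2/2-h).$$
With $\phi(r)=r-1$, (9) gives $\sum z_i^3\le2h\sum z_i$. By Jensen's inequality, $\bar z\le\sqrt{2h}$. Now let $h'\downarrow0$.

(b) Let $\delta=\|A-B\|_\square/n$, which we may assume is positive. Take $x=\rho(A,h)$ and $y=\rho(B,h)$ with $h>0$. If $z_i>0$, then
$$W_i+x_i\big((A-B)y\big)_i=x_iy_i\big(g(x_i)-g(y_i)\big)+hz_i\ge hz_i .$$
With $\phi(r)=\mathbf 1_{r>1}$, (9) gives $h\sum(z_i)_+\le\delta n$. So, by (a),
$$\theta(A)\le\theta(A,h)\le\theta(B,h)+\delta/h\le\theta(B)+\sqrt{2h}+\delta/h .$$
Take $h=\delta^{2/3}$, and then exchange the roles of $A$ and $B$.

(c) Take $x=\rho(sA,h)$ and $y=\rho(A,h)$ with $h>0$. Then $z\ge0$ and
$$sW_i\ge x_iy_i\big(g(x_i)-sg(y_i)\big)\ge x_iy_i\Big(\tfrac12g(y_i)^2z_i-(s-1)g(y_i)\Big).$$
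Use $\phi(r)=(r-1)_+^2/r$, for which $\phi(r_i)x_iy_i=z_i^2$. With $w_i=z_i\sqrt{g(y_i)}$, (9) gives
$$\sum w_i^3\le\sum z_i^3g(y_i)^2\le2(s-1)\sum w_i^2 .$$
The power mean inequality now yields $\bar z\le(\overline{w^3})^{1/3}\le2(s-1)$. Letting $h\downarrow0$, we get $\theta(sA)-\theta(A)\le2(s-1)$. Apply this $k$ times with ratio $s^{1/k}$, and let $k\to\infty$. ∎

Part (c) proves (1). The next lemma is a deterministic counterpart of Theorem 2.

**Lemma 11.** For $0<p<1$, we have $0\le\nu-n\zeta(p)\le10n/(tD)$.

*Proof.* Put $A=tQ$, $\rho=\rho(A)$, $w=A\rho$ and $\sigma_i=1-\rho_i=e^{-w_i}$.

We first show that the symmetric matrix $(\sqrt{\sigma_i}\,A_{ij}\sqrt{\sigma_j})$ has operator norm at most $1$. For $h>0$, the positive vector $x=\rho(A,h)$ satisfies
$$(1-x_i)(Ax)_i\le-(1-x_i)\log(1-x_i)\le x_i.$$
So the nonnegative matrix $((1-x_i)A_{ij})$ has spectral radius at most $1$. It is similar to $(\sqrt{1-x_i}\,A_{ij}\sqrt{1-x_j})$, and we may let $h\downarrow0$.

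Since $we^{-w}\le1$ and $w^2e^{-w}\le1$ for $w\ge0$, each of the following three quantities is therefore at most $n$:
$$\alpha=\sigma^{\mathsf T}A\sigma,\qquad\beta=\sigma^{\mathsf T}A\rho=\sum_i w_ie^{-w_i},\qquad\gamma=\sum_{a,b}A_{ab}\sigma_a\sigma_bw_a .$$

For distinct $a,b,u,v$, (2) implies $A_{ab}A_{uv}\le A_{au}A_{bv}+A_{ab}A_{au}+A_{ab}A_{bv}$. Multiply by $\sigma_a\sigma_b\rho_u\rho_v$ and sum. The remaining nonzero terms $A_{ab}A_{uv}\sigma_a\sigma_b\rho_u\rho_v$ have $\{a,b\}\cap\{u,v\}\ne\emptyset$, and each of the four possible coincidences contributes at most $\gamma$. Hence
$$\alpha\cdot\rho^{\mathsf T}A\rho\le\beta^2+2n\gamma+4\gamma\le7n^2 .$$
Also $\rho^{\mathsf T}A\rho=tm-\alpha-2\beta\ge tm-3n$. So $\alpha\,tm\le10n^2$.

Finally, $w_i+(A\sigma)_i=td_i$, and therefore
$$\nu-n\zeta(p)=\sum_i(\sigma_i-e^{-td_i})=\sum_i\sigma_i\big(1-e^{-(A\sigma)_i}\big)\in[0,\alpha].\qquad∎$$

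Let $V_k(F)$ be the number of vertices of a graph $F$ that lie in components of order at least $k$.

**Lemma 12.** For every graph $F$ on $[n]$, every $p<1$ and every integer $k\ge1$,
$$\mathbb E\big|V_k(F_p)-n\theta(tA_F)\big|\le3n\big(k\sqrt t+k^{-1/2}\big).$$

*Proof.* We may assume $k^2t\le1$. Consider the branching process in which an individual of type $v$ has, independently for each neighbour $w$ of $v$, a Poisson$(t)$ number of children of type $w$. Let $\tau_i$ be its total size when started from one individual of type $i$.

Mark individuals independently with probability $1-e^{-h}$. The $r$-th iterate of $\Phi$ from the all-ones vector, for $A=tA_F$, gives the probability that generation $r$ is nonempty or an earlier generation contains a mark. So $\rho_i(tA_F,h)$ is the probability that the process is infinite or contains a mark. In particular, $\rho_i(tA_F)=\mathbb P(\tau_i=\infty)$. Lemma 10(a) with $h=1/k$ gives
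$$\frac1n\sum_i\mathbb P(k\le\tau_i<\infty)\le\frac{\sqrt{2/k}}{1-1/e}\le\frac3{\sqrt k}. \tag{10}$$

Generate $F_p$ by giving each edge an independent Poisson$(t)$ multiplicity and keeping the edges of nonzero multiplicity. Explore the component of $i$ breadth first, one neighbour at a time, and stop if $k$ vertices have been found.

We couple this exploration with the branching process. Suppose we examine a neighbour $w$ of the current vertex $v$. If $w$ has not yet been found, the multiplicity of $vw$ has not been examined, and we use it as the number of type-$w$ children of $v$. Otherwise we use a fresh Poisson$(t)$ variable.

The two explorations agree unless a fresh variable is nonzero or an examined multiplicity exceeds $1$. There are at most $k(k-1)$ fresh variables, each nonzero with probability at most $t$. At most $k$ examined multiplicities are nonzero, and given that it is nonzero, each exceeds $1$ with probability at most $t$. So the coupling fails with probability at most $k^2t$. With (10), this gives
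$$|\mathbb EV_k(F_p)-n\theta(tA_F)|\le n\big(k^2t+3k^{-1/2}\big).$$

Changing one edge changes $V_k$ by at most $2k$. The Efron–Stein inequality gives $\operatorname{Var}V_k(F_p)\le4k^2p\,e(F)\le2k^2tn^2$. The lemma follows. ∎

## 6. Proof of Theorem 1

Put $\varepsilon=D^{-1/17}$ and
$$\mathcal E(p)=|L_1(G_p)-n\zeta(p)|+L_2(G_p).$$
We may assume that $\varepsilon$ is smaller than a suitable absolute constant, since otherwise the bound is trivial. Note that $n>D=\varepsilon^{-17}$. We first prove that
$$\mathbb E\,\mathcal E(p)=O(\varepsilon n)\qquad\text{for each }p\in[0,1]. \tag{11}$$
This is trivial for $p=0$, and it follows from Theorem 2 for $p=1$. Let $0<p<1$.

### 6.1 The case $tD\ge1/\varepsilon$

Since $p\ge\min(t,1)/2$, we have $pD\ge1/(2\varepsilon)$. So $\nu^2/(pm)\le2\varepsilon n$, and (11) follows from Theorem 2 and Lemma 11.

### 6.2 The case $tD<1/\varepsilon$

Here $t<\varepsilon^{16}$. By Lemma 8, with probability at least $1-\varepsilon$,
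$$t\|A_G-Q\|_\square\le tD\cdot nD^{-1/3}\le\varepsilon^4n. \tag{12}$$
It suffices to prove (11) conditionally on a graph $G$ satisfying (12). Fix such a graph.

We generate $G_p$ in two rounds. Let $G'$ keep each edge of $G$ with probability $1-e^{-(1-2\varepsilon)t}$. Independently, declare each of the two orientations of each edge of $G$ to be an *open arc* with probability $1-e^{-\varepsilon t}$. Let $G_p$ consist of $G'$ and all edges with an open orientation. This has the correct distribution.

Put $k=\lceil\varepsilon^{-7}\rceil$, so that $k\sqrt t\le2\varepsilon$. Lemma 12, Lemma 10(b,c) and (12) give
$$\mathbb E|V_k(G_p)-n\zeta(p)|+\mathbb E|V_k(G')-n\zeta(p)|=O(\varepsilon n). \tag{13}$$
It remains to merge the large components of $G'$. Let $W=\{i:td_i\ge\varepsilon\}$.

**Claim.** Let $S,T\subseteq W$ be disjoint sets, each of size at least $\varepsilon n$. With probability at least $1-e^{-\varepsilon^6n/64}$, some vertex has an open arc into $S$ and an open arc into $T$.

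*Proof.* Let $j$ be a vertex of least degree in $W$. By Lemma 5(c), every vertex $v$ satisfies
$$\sum_{i\in S}q_{vi}\ge(|S|-1)q_{vj}\ge\tfrac12\varepsilon n\,q_{vj}.$$
Let $e(v,S)$ be the number of neighbours of $v$ in $S$ in the graph $G$. By the definition of the cut norm,
$$\sum_v\Big(\sum_{i\in S}q_{vi}-e(v,S)\Big)_+\le\|A_G-Q\|_\square .$$
Both inequalities also hold for $T$. Put $a_v=\min\{e(v,S),e(v,T)\}$. Then (12) gives
$$t\sum_v a_v\ge\tfrac12\varepsilon n\,td_j-2\varepsilon^4n\ge\tfrac14\varepsilon^2n .$$
So the numbers $y_v=\varepsilon ta_v$ have mean at least $\varepsilon^3/4$.

Vertex $v$ has open arcs into both sets with probability at least $(1-e^{-y_v})^2$. These events are independent for different $v$. The function
$$\psi(y)=-\log\big(1-(1-e^{-y})^2\big)=y-\log(2-e^{-y})$$
is increasing and convex on $[0,\infty)$, and $\psi(y)\ge y^2/4$ for $y\le1$. By Jensen's inequality, the probability that none of the events occurs is at most
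$$\exp\Big(-\sum_v\psi(y_v)\Big)\le\exp\big(-n\psi(\varepsilon^3/4)\big)\le e^{-\varepsilon^6n/64}.\qquad∎$$

Let $Z$ be the set of vertices of $W$ that lie in components of $G'$ of order at least $k$. A vertex outside $W$ is non-isolated in $G'$ with probability less than $\varepsilon$. Hence
$$\mathbb E\big(V_k(G')-|Z|\big)\le\varepsilon n.$$

Condition on $G'$. There are at most $2^{n/k}$ partitions $Z=S\cup T$ in which no component of $G'$ meets both parts. Apply the Claim to those with $|S|,|T|\ge\varepsilon n$. The probability that its conclusion fails for one of them is at most
$$2^{\varepsilon^7n}e^{-\varepsilon^6n/64}\le\varepsilon .$$

Suppose it fails for none. Then the components of $G_p$ cannot be divided into two groups that each contain at least $\varepsilon n$ vertices of $Z$. If some component contains at least $\varepsilon n$ vertices of $Z$, it therefore contains all but at most $\varepsilon n$ of them. If none does, grouping components greedily shows that $|Z|<3\varepsilon n$. In both cases $L_1(G_p)\ge|Z|-3\varepsilon n$. Thus
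$$\mathbb E\big(V_k(G')-L_1(G_p)\big)_+=O(\varepsilon n).$$
On the other hand, $L_1(G_p)+L_2(G_p)\le V_k(G_p)+2k$, and $k\le\varepsilon n$. Together with (13), these bounds prove (11).

### 6.3 Uniformity in $p$

The function $\zeta$ is nondecreasing, with $\zeta(0)=0$. It is continuous on $[0,1)$ by Lemma 10(b), and at $1$ by Lemma 11. Let $r=\lceil\varepsilon^{-1/2}\rceil$, and choose $0=p_0<\dots<p_r=1$ with $\zeta(p_j)=j/r$. Put
$$\mathcal E^*=n/r+\sum_{j=0}^r\mathcal E(p_j).$$
Both $L_1(G_p)$ and $L_1(G_p)+L_2(G_p)$ are nondecreasing in $p$. Comparing $p$ with the neighbouring grid points gives, for all $p$,
$$n\zeta(p)-\mathcal E^*\le L_1(G_p)\le L_1(G_p)+L_2(G_p)\le n\zeta(p)+\mathcal E^* .$$
So $\sup_p\mathcal E(p)\le3\mathcal E^*$. By (11),
$$\mathbb E\,\mathcal E^*=O(n/r+r\varepsilon n)=O(nD^{-1/34}).\qquad∎$$

## 7. Proof of Corollary 4

(a) By Theorem 1, the first condition is equivalent to $\liminf\zeta(p)>0$.

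Suppose $tQx\ge(1+\varepsilon)x$, where $x\in[0,1]^n$ and $\sum x_i\ge\varepsilon n$. Then $y=\varepsilon x/2$ satisfies
$$(tQy)_i\ge(1+\varepsilon)y_i\ge\frac{y_i}{1-y_i}\ge-\log(1-y_i).$$
Hence $y\le\rho(tQ)$, and $\zeta(p)\ge\varepsilon^2/2$.

Conversely, suppose $\zeta(p)\ge3\varepsilon$. By Lemma 10(c), the vector $x=\rho\big(tQ/(1+\varepsilon)\big)$ has mean at least $\varepsilon$. Its fixed-point equation gives $tQx\ge(1+\varepsilon)x$.

(b) Sum (2) over all ordered pairs of distinct $u,v\notin\{a,b\}$. This gives $q_{ab}(m-4\Delta)\le d_ad_b+2\Delta^2q_{ab}$, and so
$$m\,q_{ab}\le d_ad_b+6\Delta^2q_{ab}\le7\Delta^2. \tag{14}$$
Let $\lambda=\lambda(Q)$, and note that $\lambda\ge D$. Let $x$ be a nonnegative eigenvector for $\lambda$ with largest entry $1$. By (14), $\lambda\le(7\Delta^2/m)\sum_j x_j$, so
$$\sum_j x_j\ge\frac{nD^2}{7\Delta^2}.$$
Fix $\eta>0$. If $p\ge(1+\eta)/\lambda$, then $t\ge p$ and part (a) give a component of linear order a.a.s.

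If $p\le(1-\eta)/\lambda$, then $t\lambda<1$ for large $n$. The vector $\rho=\rho(tQ)$ satisfies $0\le\rho\le tQ\rho$, so $\|\rho\|_2\le t\lambda\|\rho\|_2$ and $\rho=0$. By Theorem 1, $L_1(G_p)=o(n)$ a.a.s.

(c) Let $B=(d_ad_b/m)_{a,b}$. By (14), the positive entries of $Q-B$ sum to at most $6\Delta^2$. The entries of $Q-B$ sum to zero, so $\|Q-B\|_\square\le6\Delta^2$. Lemma 10(b) gives
$$|\zeta(p)-\theta(tB)|\le3\big(6tD\,\Delta^2/m\big)^{1/3}=o(1).$$
The fixed points for $tB$ are exactly the vectors $(1-e^{-td_i\xi})_i$, where $\xi\ge0$ solves the stated equation. Theorem 1 completes the proof. ∎
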